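\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vp}{\varphi}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\lb}{\lambda}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\apow}[3]{#1^{\tilde{\otimes}_{#2}^{#3}}}
\newcommand{\tpow}[3]{#1^{\otimes_{#2}^{#3}}}

\begin{document}

\title{An Auslander criterion for flatness over singular bases}
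\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an irreducible Cohen--Macaulay analytic germ of dimension $d$ and
multiplicity $e$, and let $Y\to\C^d$ be a generic projection. We prove that a
morphism $X\to Y$ is flat if and only if no vertical component appears when one
takes its $e$-fold fibred power over $Y$, followed by the $d$-fold fibred power
over $\C^d$. No desingularization is used, and the exponent $e$ is optimal. The
proof rests on a description of Hironaka's local flattener, over an arbitrary
base, as the annihilator of a determinant in a tensor power. Consequences
include a form of miracle flatness for singular targets.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

We show that flatness of a morphism $\vp:X\to Y$ of complex-analytic spaces with
\emph{singular} target is detected by the vertical components of a single
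iterated fibred power. The number of factors depends only on the dimension and
the multiplicity of $Y$. A \emph{vertical component} of a morphism is a local
irreducible component of the source, isolated or embedded, whose image is
nowhere-dense in the target.

\begin{theorem}
\label{thm:geom}
Let $\xi\in X$ and $\eta=\vp(\xi)$. Assume that $\OO_{Y,\eta}$ is a
Cohen--Macaulay domain of dimension $d\geq1$ and multiplicity $e$. Let
$\pi:Y_\eta\to W=\C^d_0$ be a finite morphism of degree $e$ (for instance, a
generic linear projection). Put
\[
X^{\{e\}}=\underbrace{X\times_Y\dots\times_YX}_{e}\,,\qquad
Z=\underbrace{X^{\{e\}}\times_W\dots\times_WX^{\{e\}}}_{d}\,.
\]
Then $\vp$ is flat at $\xi$ if and only if $Z\to W$ has no vertical component at
the diagonal point determined by $\xi$.
\end{theorem}

The hypothesis holds for irreducible curve germs, normal surfaces, irreducible
complete intersections and rational singularities. Over the same bases, $e$
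cannot be replaced by $e-1$, however many factors are taken over $W$
(Proposition~\ref{prop:sharp}).

When $Y$ is smooth, $e=1$ and $W=Y$, and Theorem~\ref{thm:geom} is the geometric
Auslander criterion of Adamus, Bierstone and Milman \cite{ABM1}. That criterion
goes back to Auslander \cite{Au} and Lichtenbaum \cite{L} for finite modules,
and to Vasconcelos \cite{V} and Galligo and Kwieci\'nski \cite{GK} for
morphisms. Avramov and Iyengar \cite{AI} proved its algebraic form over any
field. These results depend on rigidity of $\Tor$ over a regular ring, and much
less is known over singular bases. Kwieci\'nski's criterion \cite{K} requires
all fibred powers at once. Huneke and Wiegand \cite{HW} treat finite modules
over hypersurfaces. Celikbas, Iyengar, Piepmeyer and Wiegand \cite{CIPW} treat
finite modules over any local domain, with an exponent that grows with the rank
of the module. Adamus and Seyedinejad \cite{AS} treat all locally irreducible
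targets, by first pulling $\vp$ back to a desingularization of $Y$.

Our tool is Hironaka's local flattener \cite{H}, for which \cite{ABM2} gives an
inductive construction. Consider the case of a finite $\OO_{Y,\eta}$-module $F$
with a minimal presentation matrix $\Phi$. The ideal $I$ of the flattener is
then generated by the entries of $\Phi$. Choose $r$ entries that generate $I$
minimally, and expand in terms of them the $r$ columns in which they occur. This
gives an $r\times r$ array of elements of $F$. Its determinant lies in the
$r$-fold tensor power of $F$, is nonzero, and is killed by $I$. The point is
that $r$ measures the flattener, not the size of $\Phi$. On a curve of
multiplicity $e$, every ideal has at most $e$ generators, so $r\leq e$ for all
$F$. We will see that finiteness of $F$ is not needed.
\medskip

\emph{Algebraic formulation.} Let $R$ be a local analytic $\C$-algebra, with
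maximal ideal $\mm$. An \emph{analytic $R$-module} is a finite module $F$ over
some local analytic $R$-algebra $B$; we always assume that $F\neq0$. We write
$\apow{F}{R}{n}$ for the $n$-fold analytic tensor power (see
\cite[\S2]{ABM1}). If $F=\OO_{X,\xi}$, this is the local ring of $X^{\{n\}}$ at
the diagonal point. Analytic tensor powers commute with passage from $R$ to a
quotient. Analytic tensor powers of a flat module are flat, because flatness is
stable under analytic base change \cite[Prop.\,6.8]{H}. A nonzero element of $F$
is \emph{vertical} over $R$ if the zero set of its annihilator in $B$ has
nowhere-dense image in the germ corresponding to $R$.

We use the following two theorems.

\begin{itemize}
\item[(F)] (\cite{H}; \cite[Thm.\,2.1]{ABM2}) There is an ideal
$I(F)\subset\mm$, the \emph{ideal of the local flattener}, such that, for every
ideal $J\subset\mm$, the module $F/JF$ is $R/J$-flat if and only if
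$I(F)\subset J$.
\smallskip
\item[(G)] (\cite[Thm.\,1.9]{ABM1}) An analytic module $N$ over
$S=\C\{w_1,\dots,w_d\}$, $d\geq1$, is flat if and only if $\apow{N}{S}{d}$ has no
vertical elements over $S$.
\end{itemize}

In \cite{ABM2}, (F) is stated for a regular base. For $R=\C\{y\}/J_0$, apply it
over $\C\{y\}$. The resulting ideal $I'$ contains $J_0$, since $F/I'F$ is
faithfully flat over $\C\{y\}/I'$ and is killed by $J_0$; take $I(F)=I'/J_0$. It
is immediate from (F) that, for every ideal $\qq\subset\mm$,
\begin{equation}
\label{eq:restrict}
I(F/\qq F)=I(F)\cdot R/\qq\,,
\end{equation}
where $F/\qq F$ is regarded as an analytic $R/\qq$-module.

Theorem~\ref{thm:geom} is the case $F=\OO_{X,\xi}$ of our main result.

\begin{theorem}
\label{thm:main}
Let $R$ be a local analytic domain of dimension $d\geq1$ which is finite, of rank
$e$, over a subalgebra $S=\C\{w_1,\dots,w_d\}$. Let $F$ be an analytic
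$R$-module, let $n\geq e$, and put $N=\apow{F}{R}{n}$. Then the following are
equivalent:
\begin{enumerate}
\item $F$ is $R$-flat and $R$ is Cohen--Macaulay;
\item $N$ is $S$-flat;
\item $\apow{N}{S}{d}$ has no vertical elements over $S$.
\end{enumerate}
\end{theorem}

Conditions (2) and (3) are equivalent by (G). Condition (1) implies (2), since
$N$ is then $R$-flat and $R$ is $S$-free. The substance of the theorem is that
(2) implies (1). We prove this in Section~\ref{sec:proof}, by means of the next
result, in which nothing is assumed about $R$. Let $\mu(I)$ denote the minimal
number of generators of an ideal $I$.

\begin{theorem}
\label{thm:flattener}
Let $R$ be any local analytic $\C$-algebra, let $F$ be an analytic $R$-module,
and put $I=I(F)$. Let $n\geq\max\{1,\mu(I)\}$ and $N=\apow{F}{R}{n}$. Then there
is an element $\omega\in N\setminus\mm N$ with
\[
\Ann_R\omega=I\,.
\]
Moreover, $I$ contains the annihilator of every element of $N\setminus\mm N$.
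\end{theorem}

In particular, if $R$ is a domain and $F$ is not flat, then $\apow{F}{R}{n}$ has
$R$-torsion for every $n\geq\mu(I(F))$.

\begin{remark}
\label{rem:credit}
Alternating tensors built from a single relation $\sum a_if_i=0$ are used to
produce torsion in \cite[Prop.\,2.2, Thm.\,2.10]{CIPW}, where a similar argument
is attributed to D.~Speyer. Theorem~2.8 of \cite{CIPW} computes the annihilator
for the cokernel of a column formed by a regular sequence. Here we place a
different relation in each tensor factor, and we find the relations from the
minimality of the flattener. The flattener is used in \cite{AS} in another way,
to descend flatness from a desingularization.
\end{remark}

\begin{remark}
\label{rem:open}
Two related questions are not settled here. The first, \cite[Question
2.12]{CIPW}, asks whether tensor powers over a local domain $R$ alone detect
freeness, with an exponent depending only on $R$. Our criterion also uses powers
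over $S$. We obtain such an exponent for Cohen--Macaulay modules over isolated
Cohen--Macaulay singularities of any dimension (Theorem~\ref{thm:isolated}), but
not in general. The second, posed in \cite[\S1.2]{ABM1}, asks whether vertical
elements can be replaced by $S$-torsion in (G). Theorem~\ref{thm:flattener} gives
torsion in an explicit power, whose exponent may exceed $d$.

Irreducibility of $Y_\eta$ cannot be omitted. The inclusion of one branch of a
node is not flat, yet none of the fibred powers above has a vertical component
(cf.\ \cite[Example 2.11]{CIPW}).
\end{remark}

\section{Applications: miracle flatness, effective testing, isolated singularities}
\label{sec:applications}

A morphism from a Cohen--Macaulay space to a manifold is flat as soon as its
fibres have the expected dimension \cite[Thm.\,23.1]{M}. This fails for singular
targets, as the normalization of a cusp shows. It becomes true again if the
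Cohen--Macaulay condition is imposed on a fibred power.

\begin{corollary}[Miracle flatness over a singular base]
\label{cor:miracle}
Let $\vp:X\to Y$ be a morphism of complex-analytic spaces, with $\vp(\xi)=\eta$.
Suppose that $\OO_{Y,\eta}$ is a domain of dimension $d\geq1$ and multiplicity
$e$. Put $k=\dim_\xi\vp^{-1}(\eta)$. Then the following are equivalent:
\begin{itemize}
\item[(i)] $\vp$ is flat at $\xi$, and $X$ is Cohen--Macaulay at $\xi$;
\item[(ii)] $\dim_\xi X=d+k$, and $X^{\{e\}}$ is Cohen--Macaulay at
$(\xi,\dots,\xi)$.
\end{itemize}
\end{corollary}

\begin{proof}
For a flat morphism, the source is Cohen--Macaulay if and only if the target and
the fibre are \cite[\S23]{M}. If (i) holds, then the dimension formula holds,
and $X^{\{e\}}$ is flat over the Cohen--Macaulay germ $Y_\eta$, with fibre a
product of Cohen--Macaulay germs. This gives (ii).

Assume (ii). The fibres of $\vp$ near $\xi$ have dimension at most $k$. Hence a
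component of $X_\xi$ of dimension $d+k$ is not mapped into the singular locus of
$Y$. So there are points $x$ arbitrarily close to $\xi$ with $\dim_xX=d+k$ and
$Y$ smooth at $\vp(x)$. Near $(x,\dots,x)$, the space $X^{\{e\}}$ is defined in
$X^e$ by $(e-1)d$ equations, so it has dimension at least $d+ek$. By
semicontinuity, the same bound holds at $(\xi,\dots,\xi)$.

Let $\pi:Y_\eta\to\C^d_0$ be finite of degree $e$. The fibre of
$X^{\{e\}}\to\C^d$ through $(\xi,\dots,\xi)$ has dimension $ek$. By
\cite[Thm.\,23.1]{M}, this morphism is flat there. Theorem~\ref{thm:main} shows
that $\vp$ is flat at $\xi$. The projection $X^{\{e\}}\to X$ is then flat as
well, so $X$ is Cohen--Macaulay at $\xi$.
\end{proof}

For affine varieties one projection serves at all points. The resulting test
needs only a Noether normalization and one computation of torsion.

\begin{corollary}
\label{cor:algebraic}
Let $R$ be a Cohen--Macaulay domain of finite type over $\C$, whose associated
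analytic space is locally irreducible. Let $S=\C[w_1,\dots,w_d]\subset R$ be a
Noether normalization, where $d\geq1$, and let $e$ be the rank of $R$ over $S$.
Let $M$ be a finite module over an $R$-algebra of finite type. Then $M$ is
$R$-flat if and only if $\tpow{(\tpow{M}{R}{e})}{S}{d}$ is a torsion-free
$S$-module.
\end{corollary}

\begin{proof}
By the algebraic form of (G) (\cite[Thm.\,1.3]{ABM1}, \cite{AI}), the last
condition means that $\tpow{M}{R}{e}$ is $S$-flat. This holds if $M$ is $R$-flat,
because $R$ is $S$-flat. For the converse, flatness can be checked at closed
points, and there it is unaffected by passing to analytic local rings. The local
degree of the projection at any point is at most $e$. So
Theorem~\ref{thm:main} applies, with $n=e$, at each closed point of the support
of $M$.
\end{proof}

Over an isolated singularity the two kinds of fibred power can be separated. Say
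that an analytic $R$-module $F$ is \emph{Cohen--Macaulay over $R$} if some system
of parameters of $R$ is an $F$-regular sequence. The same is then true of every
system of parameters. By the local flatness criterion, it is equivalent that $F$
be flat over one, or every, Noether normalization of $R$. Finite modules of this
kind are the maximal Cohen--Macaulay modules.

\begin{theorem}
\label{thm:isolated}
Let $R$ be a Cohen--Macaulay local analytic domain of dimension $d\geq1$ with an
isolated singularity. There is an integer $b$, depending only on $R$, with the
following property. If an analytic module $F$ is Cohen--Macaulay over $R$ and is
not flat, then $\apow{F}{R}{n}$ has $R$-torsion for every $n\geq b$.

Consequently, if $S\subset R$ is a Noether normalization, an arbitrary analytic
$R$-module $F$ is flat if and only if $\apow{F}{S}{d}$ has no vertical elements
over $S$ and $\apow{F}{R}{b}$ has no $R$-torsion.
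\end{theorem}

\begin{proof}
We use Noether differents to annihilate $\Tor$, as in \cite{W}. For a Noether
normalization $S\subset R$, let $\dd$ be the kernel of the multiplication
$R\otimes_SR\to R$, and let $\cc_S\subset R$ be the image of the annihilator of
$\dd$. Put $\cc=\sum_S\cc_S$.

We claim that $\cc$ lies in no prime $\pp\neq\mm$. Let $\Omega$ be the module of
holomorphic differentials of $R$. Since the singularity is isolated,
$\Omega\otimes_R\kappa(\pp)$ has dimension at most $d$. So $d$ generic linear
combinations $w_1,\dots,w_d$ of the coordinates form a system of parameters whose
differentials span this space. For $S=\C\{w\}$, the module
$\dd/\dd^2=\Omega/(dw_1,\dots,dw_d)$ vanishes at $\pp$. By Nakayama's lemma,
$\dd$ vanishes at the preimage of $\pp$ in $R\otimes_SR$. Hence
$\cc_S\not\subset\pp$.

Let $F$ be Cohen--Macaulay over $R$ and not flat, and put $I=I(F)\neq0$. Let
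$c=\sum r_is_i\in\cc_S$, where $\sum r_i\otimes s_i$ annihilates $\dd$. Then
$f\mapsto\sum r_i\otimes s_if$ is an $R$-linear map $F\to R\otimes_SF$, and its
composite with the multiplication $R\otimes_SF\to F$ is $c\cdot\id_F$. The module
$R\otimes_SF$ is $R$-flat. Therefore $c$ annihilates
\[
T:=\Tor_1^R(R/I,F)=\ker(I\otimes_RF\to F)\,.
\]
Put $J=\{a\in I:ca\in I^2\}$. Since $F/IF$ is $R/I$-flat, the kernel of
multiplication by $c$ on $(I/I^2)\otimes_RF$ is $(J/I^2)\otimes_RF$. So $T$ maps
to zero in $(I/J)\otimes_RF$, and Lemma~\ref{lem:minimal} below gives $J=I$. Thus
$cI\subset I^2$. As $I$ is a nonzero ideal in a domain, $c$ is integral over $I$.

It follows that $\cc$ lies in the integral closure of $I$. So $\cc$ and $I$ are
both $\mm$-primary, and their multiplicities satisfy $e(I)\leq e(\cc)$. Let
$\qq\subset I$ be a reduction of $I$ generated by $d$ elements. Since $R$ is
Cohen--Macaulay, $\dim_\C R/\qq=e(I)$. Hence
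\[
\mu(I)\,\leq\,d+\dim_\C I/\qq\,\leq\,d+e(\cc)\,.
\]
By Theorem~\ref{thm:flattener}, we can take $b=d+e(\cc)$. (If $\cc=R$, then no
such $F$ exists, and we take $b=1$.) The second assertion follows from the first
and (G).
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

We begin by expressing the minimality of the flattener in terms of relations.
Let $R$ be a local analytic $\C$-algebra and let $F$ be an analytic $R$-module.
Put $I=I(F)$ and
\[
T=\ker(I\otimes_RF\to F)\,,
\]
where the tensor product is the ordinary one.

\begin{lemma}
\label{lem:minimal}
Let $J$ be an ideal with $I^2\subset J\subset I$. If $T$ maps to zero in
$(I/J)\otimes_RF$, then $J=I$.
\end{lemma}

\begin{proof}
By (F), it is enough to show that $F/JF$ is $R/J$-flat. The ideal $I/J$ of $R/J$
is nilpotent, and $F/IF$ is $R/I$-flat. By the local flatness criterion
\cite[Thm.\,22.3]{M}, we need only check that $(I/J)\otimes_RF\to F/JF$ is
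injective. An element of the kernel lifts to some $\zeta\in I\otimes_RF$ whose
image in $F$ lies in $JF$. After subtracting an element that comes from
$J\otimes_RF$, we can assume that $\zeta\in T$. So the given element is zero.
\end{proof}

Write $\bar F=F/\mm F$, and let $\bar f\in\bar F$ denote the class of $f\in F$.

\begin{lemma}
\label{lem:relations}
Let $a_1,\dots,a_r$ be a minimal system of generators of $I$, where $r\geq1$. Then
there are elements $f_{ij}\in F$ and linear functionals $\lb_j:\bar F\to\C$,
$1\leq i,j\leq r$, such that
\begin{equation}
\label{eq:relations}
\sum_{i=1}^ra_if_{ij}=0\quad(1\leq j\leq r)\qquad\text{and}\qquad
\det\bigl(\lb_j(\bar f_{ij})\bigr)\neq0\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar\zeta$ denote the image of $\zeta\in T$ in
$(I/\mm I)\otimes_RF=(I/\mm I)\otimes_\C\bar F$. Let $H\subset I/\mm I$ be the
subspace spanned by the vectors $(\id\otimes\lb)(\bar\zeta)$, where $\zeta\in T$
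and $\lb$ is a linear functional on $\bar F$. Then
$\bar\zeta\in H\otimes_\C\bar F$ for all $\zeta\in T$. The preimage $J$ of $H$ in
$I$ is an ideal containing $\mm I\supset I^2$, and $T$ maps to zero in
$(I/J)\otimes_RF$. By Lemma~\ref{lem:minimal}, $H=I/\mm I$.

We can therefore choose $\zeta_1,\dots,\zeta_r\in T$ and $\lb_1,\dots,\lb_r$ such
that the vectors $(\id\otimes\lb_j)(\bar\zeta_j)$ form a basis of $I/\mm I$. Write
$\zeta_j=\sum_ia_i\otimes f_{ij}$. The first part of \eqref{eq:relations} says
that $\zeta_j\in T$. The matrix in the second part expresses the new basis in
terms of the classes of the $a_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flattener}]
We prove the last assertion first. The module $N/IN$ is an analytic tensor power
of $F/IF$, so it is $R/I$-flat. If $a\in R\setminus I$, the kernel of $a$ on
$N/IN$ is therefore $(I:a)N/IN$, which lies in $\mm N/IN$. So $a$ kills no element
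of $N\setminus\mm N$.

It remains to find $\omega\in N\setminus\mm N$ with $I\omega=0$. This is clear if
$I=0$, so let $r=\mu(I)\geq1$. For $u_1,\dots,u_r\in F^r$, where
$u_i=(u_{i1},\dots,u_{ir})$, define
\[
D(u_1,\dots,u_r)=\sum_{\sigma\in\mathfrak{S}_r}\sgn(\sigma)\,
u_{\sigma(1)1}\otimes\dots\otimes u_{\sigma(r)r}\ \in\ \tpow{F}{R}{r}\,.
\]
The map $D$ is $R$-multilinear, and it vanishes when two of the $u_i$ are equal.
Take $u_i=(f_{i1},\dots,f_{ir})$ from Lemma~\ref{lem:relations}, and put
$\delta=D(u_1,\dots,u_r)$. Since $\sum_ia_iu_i=0$, we have, for each $k$,
\[
a_k\delta=-\sum_{i\neq k}a_i\,D(u_1,\dots,u_{k-1},u_i,u_{k+1},\dots,u_r)=0\,.
\]
On the other hand, the class $\bar\delta$ of $\delta$ in $\tpow{\bar F}{\C}{r}$ is
nonzero, because
\[
(\lb_1\otimes\dots\otimes\lb_r)(\bar\delta)=\det\bigl(\lb_j(\bar f_{ij})\bigr)\neq0\,.
\]

Choose $f\in F\setminus\mm F$, and let $\omega$ be the image of
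$\delta\otimes f^{\otimes(n-r)}$ under the canonical map $\tpow{F}{R}{n}\to N$.
Then $I\omega=0$. To see that $\omega\notin\mm N$, let $(B,\nn)$ be a local
analytic $R$-algebra over which $F$ is finite. Let $U\subset\bar F$ be the
finite-dimensional subspace spanned by $\bar f$ and the $\bar f_{ij}$. By Krull's
intersection theorem, $U$ injects into $G=\bar F/\nn^k\bar F$ for large $k$. As
$G$ is finite-dimensional and killed by $\mm$, its $n$-fold analytic tensor power
over $R$ is $\tpow{G}{\C}{n}$. The induced map $N/\mm N\to\tpow{G}{\C}{n}$ sends
the class of $\omega$ to the nonzero element
$\bar\delta\otimes\bar f^{\otimes(n-r)}$ of
$\tpow{U}{\C}{n}\subset\tpow{G}{\C}{n}$.
\end{proof}

When $d\geq2$, the number $\mu(I)$ is not bounded in terms of $R$. We get around
this by restricting to the curve lying over a line in $\C^d$. Flatness of $N$ over
$S$ survives this restriction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
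We must show that (2) implies (1). Suppose that $N$ is $S$-flat and that
$I=I(F)\neq0$. Since $R$ is a domain and is finite over $S$, there is a nonzero
$a\in I\cap S$. After multiplying $a$ by a nonzero element of $S$, we can assume
that $R[1/a]$ is free of rank $e$ over $S[1/a]$.

Choose a line through $0\in\C^d$ on which $a$ does not vanish identically, and let
$\pp\subset S$ be its ideal. Then $S/\pp\cong\C\{t\}$, and the image of $a$ is a
unit times a positive power of $t$. Put
\[
\qq=\{x\in R:\ a^kx\in\pp R\ \text{ for some }k\}\,,\qquad R'=R/\qq\,.
\]
Thus $R'$ is the quotient of $R/\pp R$ by its $\C\{t\}$-torsion. It is finite and
torsion-free over $\C\{t\}$, of rank $e$ by the choice of $a$, and so it is free of
rank $e$. Every ideal of $R'$ is therefore generated by at most $e$ elements, even
as a $\C\{t\}$-module.

Let $F'=F/\qq F$. By \eqref{eq:restrict}, $I(F')=IR'$. This ideal contains the
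image of $a$, and it has at most $e\leq n$ generators. By
Theorem~\ref{thm:flattener}, $a$ annihilates a nonzero element of
\[
\apow{(F')}{R'}{n}=N/\qq N\,.
\]

On the other hand, $N/\pp N$ is flat over $\C\{t\}$, so multiplication by $a$ is
injective on it. If $x\in\qq$, then $a^kxN\subset\pp N$ for some $k$, and hence
$xN\subset\pp N$. Thus $\qq N=\pp N$, and multiplication by $a$ is injective on
$N/\qq N$. This contradiction shows that $I=0$, that is, $F$ is $R$-flat.

Now $N$ is $R$-flat and $N\neq\mm N$, so $N$ is faithfully flat over $R$. Since $N$
is also $S$-flat, $R$ is $S$-flat. Hence $R$ is Cohen--Macaulay.
\end{proof}

Finally, we show that the bounds on $n$ in Theorems~\ref{thm:main} and
\ref{thm:flattener} cannot be lowered. Let $e\geq2$ and $O=\C\{t\}$. Let
$R=\C+t^eO$ be the local ring of the curve $(t^e,t^{e+1},\dots,t^{2e-1})$. It has
multiplicity $e$, and it is free of rank $e$ over $S=\C\{t^e\}$. Let $V$ be a
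vector space with basis $v_0,\dots,v_{e-1}$, and put
\[
\kappa(t)=\sum_{i=0}^{e-1}t^iv_i\,,\qquad F=(R\otimes_\C V)\big/\,t^eO\cdot\kappa(t)\,.
\]
The entries of this presentation generate $\mm=t^eO$. So $F$ is not flat,
$I(F)=\mm$, and $\mu(I(F))=e$.

\begin{proposition}
\label{prop:sharp}
For $1\leq n<e$, the module $\tpow{F}{R}{n}$ is torsion-free, and hence $S$-flat.
\end{proposition}

\begin{proof}
Let $K\subset O\otimes_\C V^{\otimes n}$ be the $O$-submodule generated by the
decomposable tensors that have $\kappa(t)$ as one of their factors. Since
$\kappa(t)$ is part of a basis of $O\otimes_\C V$, the quotient by $K$ is $O$-free.
We have $\tpow{F}{R}{n}=(R\otimes_\C V^{\otimes n})/t^eK$. So it is enough to show
that $K\cap(R\otimes_\C V^{\otimes n})=t^eK$.

An element of this intersection has the form $\tau+t^e\sigma$, with
$\tau\in V^{\otimes n}$ and $\sigma\in O\otimes_\C V^{\otimes n}$. The functionals
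$\ell_j=v_j^*-tv_{j-1}^*$, $1\leq j<e$, vanish on $\kappa(t)$, so each product
$\ell_{j_1}\otimes\dots\otimes\ell_{j_n}$ vanishes on $K$. Its value on $\tau$ is
therefore divisible by $t^e$. This value is also a polynomial of degree at most
$n<e$, so it is zero. For $t=c\in\C$, the $\ell_j$ span the annihilator of
$\kappa(c)$. It follows that $\tau$ maps to zero in $(V/\C\kappa(c))^{\otimes n}$,
for every $c\in\C$.

Choose distinct numbers $c_1,\dots,c_e$. The vectors $\kappa(c_i)$ form a basis of
$V$, by Vandermonde's determinant. Each element of the corresponding basis of
$V^{\otimes n}$ omits some $\kappa(c_i)$, because $n<e$. Its coefficient in $\tau$
can be read off in $(V/\C\kappa(c_i))^{\otimes n}$, and so it is zero. Thus
$\tau=0$. Then $t^e\sigma\in K$, and hence $\sigma\in K$.
\end{proof}

To obtain a morphism, take $\OO_{X,\xi}=R\oplus F$, with $F$ an ideal of square
zero. Its $n$-fold tensor power is a direct sum of modules $\tpow{F}{R}{j}$ with
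$0\leq j\leq n$. After taking products with $\C^{d-1}$, we get, for every $d\geq1$
and $e\geq2$, a non-flat morphism to an irreducible Cohen--Macaulay germ of
dimension $d$ and multiplicity $e$ such that $X^{\{e-1\}}$ is flat over $W$. No
fibred power of $X^{\{e-1\}}$ over $W$ has a vertical component.

\end{document}
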